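# Exact versus instanton solution of the Landau–Zener curve crossing problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear diabatic potential that crosses $N$ parallel linear potentials of opposite slope. At every energy and coupling, the whole scattering matrix is expressed through two solutions of one scalar second order equation. For two states, the ratio of the transmission and reflection amplitudes is the spectral determinant of the self-adjoint operator $-d^2/dr^2+r+v^2/r$, where $v$ is the reduced coupling. This gives the exact $4\times4$ connection matrix, a product formula for the transmission, and exact quantization rules for all complete reflection energies and all resonances. We also prove that the instanton tunneling formula is an upper bound. Its logarithmic error is below $5/(48|E|^{3/2})$ at every coupling and every reduced energy $E<0$, and the constant is optimal. The intermediate energy region is covered by explicit two-sided bounds.

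## I. Introduction

The crossing of two linear potentials may look like a closed subject. However, the Landau–Zener (LZ) formula applies only when the turning points are far from the crossing. Benderskii, Vetoshkin and Kats [1] stressed that in general four transition points matter and a $4\times4$ connection matrix is needed. They constructed separate approximate matrices for the tunneling, intermediate and over-barrier regions, and reported an accuracy of 3–5% at the borders between them.

Other work on the problem is of three kinds:

- (i) Semiclassical formulas [2, 3] and nonadiabatic instanton theories [4]. The Zhu–Nakamura formulas [3] cover all energies and describe the phenomenon of complete reflection. Their accuracy is assessed numerically.
- (ii) Exact solutions. Zhu, Nakamura and coworkers [5] expressed the two-state scattering matrix through one complex Stokes constant, given by a convergent series. This is the closest earlier result. Crossings with a band of *horizontal* potentials are solved in [6].
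- (iii) Rigorous asymptotics near the crossing energy [7]. These allow nonlinear potentials, but the coupling is weak ($v\to0$ in our units).

We show that one real function $D(E)$, the determinant of a scalar self-adjoint operator, controls the two-state problem. Self-adjointness lets us count all zeros, maxima and poles of the transmission, and find the sign and size of the error of the instanton formula. To our knowledge these results are new, as is the solution for a sloped band.

Several tools are borrowed. The cubic phase transformation of Sec. II is that of Avron and Herbst [8]. Integral transformations between quartic oscillators and Coulomb plus linear potentials are known in other settings [9–11]. In particular, for equations with a polynomial solution, Ref. [10] identifies a Stokes constant with the value at the origin of a transformed solution. The treatment of Stokes constants as entire functions follows Sibuya [12].

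Section II derives the scalar equation and Sec. III the scattering matrix. The connection matrix is found in Sec. IV and the quantization rules in Sec. V. Section VI compares the exact and instanton results. Throughout, the potentials are linear and one-dimensional and the couplings are constant. No semiclassical parameter is assumed.

## II. Momentum space and the scalar equation

Let state 0 have slope $F_0>0$, and let states $j=1,\dots,N$ have the common slope $-F_1<0$. With $F=F_0F_1/(F_0+F_1)$, we measure lengths in units of $(\hbar^2/2mF)^{1/3}$ and energies in units of $(\hbar^2F^2/2m)^{1/3}$. The slopes $f_i=F_i/F$ satisfy $1/f_0+1/f_1=1$, and

$$
\begin{aligned}
-\Psi_0''+(f_0X-E)\Psi_0+\sum_j u_j\Psi_j&=0,\\
-\Psi_j''+(f_1r_j-f_1X-E)\Psi_j+u_j\Psi_0&=0 .
\end{aligned}\tag{2.1}
$$

Here $r_1<\dots<r_N$, and we set $v_j=u_j/\sqrt{f_0f_1}>0$. The energy is real unless stated otherwise.

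Put $\theta=k^3/3-Ek$ and $\theta_j=\theta+r_jk$. Solutions of at most polynomial growth have the form

$$
\Psi_0=\frac1{2\pi\sqrt{f_0}}\int e^{ikX+i\theta/f_0}a\,dk,\qquad
\Psi_j=\frac1{2\pi\sqrt{f_1}}\int e^{ik(X-r_j)-i\theta/f_1}b_j\,dk,\tag{2.2}
$$

where

$$
a'=i\sum_jv_je^{-i\theta_j}b_j,\qquad b_j'=-iv_je^{i\theta_j}a.\tag{2.3}
$$

The quantity $|a|^2-\sum|b_j|^2$ is conserved.

At large $|k|$ the combinations $a+\sum v_je^{-i\theta_j}b_j/\theta_j'$ and $b_j+v_je^{i\theta_j}a/\theta_j'$ obey a linear system with coefficients $O(k^{-2})$. Hence $a$ and $b_j$ tend to limits $a^\pm$ and $b_j^\pm$ as $k\to\pm\infty$, with errors $O(1/k)$. Either set of limits determines the solution.

The error terms are sums of exponentials $1$, $e^{\pm i\theta_j}$, $e^{i(r_j-r_l)k}$ with amplitudes of bounded variation that vanish at infinity. They contribute $o(|X|^{-1/4})$ to (2.2). To see this, split the integrals at $|k|=c|X|^{1/2}$ with small $c$. Then apply van der Corput's first derivative estimate inside and the second derivative estimate outside.

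The constant terms give Airy waves. Write $w_\pm=(\mathrm{Ai}\pm i\,\mathrm{Bi})/2$, $z_0=f_0^{1/3}(X-E/f_0)$ and $z_j=f_1^{1/3}(r_j-X-E/f_1)$. Then

$$
\begin{aligned}
\Psi_0&\simeq f_0^{-1/6}\,[a^+w_+(z_0)+a^-w_-(z_0)], &&X\to-\infty,\\
\Psi_j&\simeq f_1^{-1/6}\,[b_j^-w_+(z_j)+b_j^+w_-(z_j)], &&X\to+\infty .
\end{aligned}\tag{2.4}
$$

The waves $w_+$ are incoming, the waves $w_-$ are outgoing, and all carry equal flux. The unitary matrix $\hat S$ therefore maps $(a^+,b_j^-)$ to $(a^-,b_j^+)$.

The slopes do not appear in (2.3). We may thus return to coordinate space as if $f_0=1$ and $f_1=\infty$, which removes the kinetic energy of the band. Define

$$
y(r)=\frac1{2\pi}\int e^{ikr+i\theta}a\,dk,\qquad \beta_j(r)=\frac1{2\pi}\int e^{ik(r-r_j)}b_j\,dk .
$$

The first integral converges locally uniformly, by one integration by parts. The second is a distribution. Equations (2.3) give

$$
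-y''+(r-E)y+\sum_jv_j\beta_j=0,\qquad (r-r_j)\beta_j=v_jy,\tag{2.5}
$$

$$
b_j^+-b_j^-=-2\pi i\,v_j\,y(r_j).\tag{2.6}
$$

Now $b_j$ is a step from $b_j^-$ to $b_j^+$ plus a square integrable function. By (2.6), $\beta_j$ equals $b_j^-\delta(r-r_j)+v_jy(r_j)/(r-r_j+i0)$ plus a square integrable function. The second equation in (2.5) fixes this function, and we obtain

$$
-y''+\Big[r-E+\sum_j\frac{v_j^2}{r-r_j+i0}\Big]y=-\sum_jv_jb_j^-\,\delta(r-r_j).\tag{2.7}
$$

The symbol $i0$ means that homogeneous solutions are continued above the poles. Being tempered, $y$ decays as $r\to+\infty$. The argument that gave (2.4) shows that $y\simeq a^+w_+(r-E)+a^-w_-(r-E)$ as $r\to-\infty$.

## III. Scattering matrix

The pole terms in (2.7), divided by $|r|^{1/2}$, are integrable at infinity. By the Liouville–Green theorem [13], the homogeneous equation has solutions asymptotic to $\mathrm{Ai}$, $w_+$ and $w_-$ of argument $r-E$. Each asymptotic form holds in the sector where that Airy function is a single exponential.

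Let $Y\simeq\mathrm{Ai}$ as $r\to+\infty$, and let $Z\simeq w_-$ as $r\to-\infty$. Then

$$
Y\simeq w_-+A\,w_+,\qquad r\to-\infty,\tag{3.1}
$$

which defines $A$. To check the unit coefficient of $w_-$, use the solution asymptotic to $w_+$ throughout $0\le\arg r\le\pi$. Evaluate its Wronskian with $Y$ at both ends of the real axis, recalling that $\mathrm{Ai}=w_++w_-$. Equation (3.1) also gives $ZY'-Z'Y=iA/2\pi$.

Near a pole, $Y'$ equals $v_j^2Y(r_j)\ln(r-r_j+i0)$ plus a continuous function. The current is constant between the poles and vanishes for $r>r_N$, so

$$
\mathrm{Im}(Y^*Y')=\pi\sum_{r_l>r}v_l^2|Y(r_l)|^2 .\tag{3.2}
$$

At $r\to-\infty$ this reads $|A|^2=1+4\pi^2\sum v_l^2|Y(r_l)|^2$. In particular $A\ne0$.

For unit incidence in state 0, the solution of (2.7) is $y=Y/A$. For unit incidence in state $l$ it is $y=-2\pi iv_lZ(\min(r,r_l))\,Y(\max(r,r_l))/A$. Using (2.6), we find

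$$
\boxed{\;S_{00}=\frac1A,\qquad S_{0j}=S_{j0}=-\frac{2\pi iv_jY(r_j)}A,\qquad S_{jl}=S_{lj}=\delta_{jl}-\frac{4\pi^2v_jv_lZ(r_j)Y(r_l)}A\quad(1\le j\le l).\;}\tag{3.3}
$$

This holds however close the crossing and turning points are. Two selection rules follow.

(i) If $S_{j0}=0$, then $S_{l0}=0$ for all $l>j$. Indeed, $Y(r_j)=0$ makes the current (3.2) vanish just to the right of $r_j$.

(ii) Reflection in state 0 is complete if and only if $E$ is a Dirichlet eigenvalue of the operator in (2.7) on each of the intervals $(r_1,r_2),\dots,(r_N,\infty)$. Necessity is clear from (3.3). For sufficiency, proceed from right to left, using that the solution vanishing at a pole is analytic there and unique up to a factor.

## IV. LZ problem for two electronic states

From now on $N=1$, $r_1=0$ and $v_1=v$. The energy is measured from the crossing point. The top of the lower adiabatic potential is at $E=-2v$, and the bottom of the upper one is at $E=2v$.

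Define $D$ by

$$
-Y''+\Big(r+\frac{v^2}r\Big)Y=EY,\qquad Y\simeq\mathrm{Ai}(r-E)\ \ (r\to+\infty),\qquad D(E,v)=2\pi v\,Y(0).\tag{4.1}
$$

Only $r>0$ is involved, so $D$ is real for real $E$ and $v$. By (3.3), the transmission and reflection probabilities are

$$
T=\frac{D^2}{1+D^2},\qquad R=\frac1{1+D^2}.\tag{4.2}
$$

### A. Analytic properties of $D$

The function $h=Y/\mathrm{Ai}(r-E)$ satisfies

$$
h(r)=1+v^2\int_r^\infty K(r,s)h(s)\frac{ds}s,\qquad K(r,s)=\mathrm{Ai}^2(s-E)\int_r^s\frac{dx}{\mathrm{Ai}^2(x-E)} .\tag{4.3}
$$

For complex $E$ and $r\ge r_*=2|E|+1$, Airy asymptotics give $|K|\le Cs^{-1/2}$ with an absolute constant $C$. The iteration converges, and at fixed $v$ both $Y(r_*)$ and $Y'(r_*)$ are bounded uniformly in $E$.

For $0\le r\le r_*$ we use

$$
Y(r)=Y(r_*)+(r-r_*)Y'(r_*)+\int_r^{r_*}(s-r)\Big(s-E+\frac{v^2}s\Big)Y(s)\,ds .
$$

The kernel is bounded by $(s-r)(r_*+|E|)+|v|^2$. Take the norm $\sup|Y|e^{-\Lambda(r_*-r)}$ with $\Lambda=2\sqrt{r_*+|E|}+4|v|^2$. In this norm the integral operator is at most $1/2$. Thus $D$ is entire in $E$ and $v$, and has order at most $3/2$ in $E$.

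Let $-\alpha_n$, $n\ge0$, be the zeros of $\mathrm{Ai}$, so that $\alpha_0=2.338\ldots$ For real $E<\alpha_0$, Eq. (4.3) holds down to $r=0$, and $0\le K(r,s)\le K(0,s)$. Put $\tau(E)=\int_0^\infty K(0,s)\,ds/s$. The $n$th term of the iteration is positive and at most $(v^2\tau)^n/n!$. Hence

$$
1+v^2\tau(E)\le\frac{D}{2\pi v\,\mathrm{Ai}(-E)}\le e^{v^2\tau(E)},\qquad E<\alpha_0 .\tag{4.4}
$$

For $E<0$ we have $K(0,s)\le\min\{s,C(s-E)^{-1/2}\}$. So $\tau\to0$, and the ratio in (4.4) tends to 1, as $E\to-\infty$.

### B. Connection matrix

We use the standard theorem on irregular singular points [12, 14]. Equations (2.3) have six solutions $\eta_j=(a,b)$, $j$ mod 6, entire in $k$, $E$ and $v$, with

$$
\eta_j=\big(1+O(k^{-1}),\,O(e^{i\theta}k^{-2})\big)\ \ (j\text{ even}),\qquad
\eta_j=\big(O(e^{-i\theta}k^{-2}),\,1+O(k^{-1})\big)\ \ (j\text{ odd}).
$$

These forms hold in closed subsectors of $|\arg k-(2j+1)\pi/6|<\pi/2$. On the middle ray $\eta_j$ is recessive, while $\eta_{j-1}$ and $\eta_{j+1}$ share the same dominant behavior. Therefore

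$$
\eta_{j+1}=\eta_{j-1}+s_j\eta_j .\tag{4.5}
$$

The symmetry $(a,b)(k)\to(b,a)(-k)$ gives $s_{j+3}=s_j$. The rotation $k\to\omega k$, with $\omega=e^{2\pi i/3}$, gives $s_{j+2}(E,v)=s_j(\omega E,\omega v)$.

The solution $\eta_2$ has $(a^-,b^-)=(1,0)$, so it corresponds to $y=Y$. By (4.5), $\eta_2=(1+s_0s_1)\eta_0+s_1\eta_5$, whence $a^+=1+s_0s_1$ and $b^+=s_1$. Set $D_\pm=D(\omega^{\pm1}E,\omega^{\pm1}v)$. Equation (2.6) and the two symmetries now give $s_1=-iD$, $s_0=-iD_+$ and $s_2=-iD_-$. Thus

$$
A=1-DD_+,\qquad \hat S=\frac1{1-DD_+}\begin{pmatrix}1&-iD\\-iD&1\end{pmatrix}.\tag{4.6}
$$

Expressing $\eta_3$ through $\eta_0$ and $\eta_5$ in both directions around the circle gives $s_0+s_1+s_2+s_0s_1s_2=0$, that is,

$$
D+D_++D_-=DD_+D_- .\tag{4.7}
$$

The algebraic structure of (4.6) and (4.7) is known [5]. The new ingredient is the identification (4.1).

Next we construct all four solutions of (2.1). Let $I_j(X)$ be the integrals (2.2) of $\eta_j$, taken from a point $k_*$ to infinity in the direction $(2j+1)\pi/6$. Put

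$$
\Psi^{(j)}=I_{j-1}-I_{j+1}+s_jI_j .
$$

By (4.5) the end-point terms cancel. Hence $\Psi^{(j)}$ solves (2.1) and does not depend on $k_*$.

To find the behavior at $X\to+\infty$, we choose $k_*$ separately for each solution.

- For $\Psi^{(1)}$, take the saddle point $k_*=i\sqrt{f_0X-E}$.
- For $\Psi^{(0)}$ and $\Psi^{(2)}$, use the steepest descent paths through $\pm\sqrt{f_1X+E}$. Take $k_*$ where they meet the rays $\arg k=\pi/6$ and $5\pi/6$, respectively.
- For $\Psi^{(3)}$ and $\Psi^{(5)}$, take $k_*=0$.

In the first two cases $I_{j-1}-I_{j+1}$ is an Airy integral with amplitude $1+O(1/k)$, and $s_jI_j$ is exponentially smaller. In the last case only the Laplace integral $I_4\simeq-\frac i2f_0^{-1/6}\mathrm{Bi}(z_0)$ grows, since the paths of $I_3$ and $I_5$ can be moved onto the real axis.

The limit $X\to-\infty$ follows by reflection. Omitting the factors $f_i^{-1/6}$, we obtain the two bases below. A function of $z_i$ belongs to the diabatic state $i$.

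| Right basis | $X\to+\infty$ | Left basis | $X\to-\infty$ |
|---|---|---|---|
| $R_{\rm in}=\Psi^{(2)}$ | $w_+(z_1)$ | $L_{\rm in}=-\Psi^{(5)}$ | $w_+(z_0)$ |
| $R_{\rm out}=\Psi^{(0)}$ | $w_-(z_1)$ | $L_{\rm out}=-\Psi^{(3)}$ | $w_-(z_0)$ |
| $R_d=\Psi^{(1)}$ | $\mathrm{Ai}(z_0)$ | $L_d=-\Psi^{(4)}$ | $\mathrm{Ai}(z_1)$ |
| $R_g=i(\Psi^{(5)}-\Psi^{(3)})$ | $\mathrm{Bi}(z_0)$ | $L_g=i(\Psi^{(0)}-\Psi^{(2)})$ | $\mathrm{Bi}(z_1)$ |

Asymptotic behavior alone leaves the admixture of smaller solutions undetermined. The integrals fix it.

A sum $\sum\lambda_j\Psi^{(j)}$ vanishes whenever $\lambda_{j+1}-\lambda_{j-1}+s_j\lambda_j=0$ for all $j$. By (4.7), two such vectors $(\lambda_0,\dots,\lambda_5)$ are

$$
(1,\,0,\,1,\,-s_2,\,1+s_0s_2,\,s_0),\qquad (s_1,\,2,\,-s_1,\,2+s_1s_2,\,s_2-s_0,\,2+s_0s_1).
$$

These relations and the definitions of $R_g$ and $L_g$ give

$$
\begin{pmatrix}R_{\rm in}\\R_{\rm out}\\R_d\\R_g\end{pmatrix}
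=\frac12\begin{pmatrix}
-iD_+&iD_-&1-D_+D_-&i\\
-iD_+&iD_-&1-D_+D_-&-i\\
2-DD_+&2-DD_-&i(D_+-D_-)&D\\
-2i&2i&0&0\end{pmatrix}
\begin{pmatrix}L_{\rm in}\\L_{\rm out}\\L_d\\L_g\end{pmatrix}.\tag{4.8}
$$

This single matrix is exact in the tunneling, intermediate and over-barrier regions.

## V. Quantization rules

### A. Complete reflection

Let $H=-d^2/dr^2+r+v^2/r$ on $r>0$, with the Dirichlet condition at the origin. This operator is self-adjoint, with eigenvalues $E_0<E_1<\dots$ By (4.1), the zeros of $D$ in the complex plane are exactly the $E_n$.

The zeros are simple. Let $\chi$ be the solution with $\chi(0)=0$ and $\chi'(0)=1$, and let a dot denote $\partial/\partial E$. Then

$$
(\chi'\dot Y-\chi\dot Y')'=\chi Y .\tag{5.1}
$$

At an eigenvalue $Y\propto\chi$, so $\dot Y(0)=-\int_0^\infty\chi Y\,dr\ne0$.

The potential is at least $2v$ and exceeds $r$. On $r>v$ it is smaller than $(r-v)+2v$. The min–max principle therefore gives

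$$
\max(2v,\alpha_n)<E_n<\alpha_n+2v .\tag{5.2}
$$

Since $\alpha_n\simeq(3\pi n/2)^{2/3}$, we have $\sum E_n^{-1}=\infty$ and $\sum E_n^{-2}<\infty$. The spacings of the $\alpha_n$ are bounded, and hence so are those of the $E_n$. Hadamard's theorem gives

$$
\frac{\dot D}{D}=c_1+\sum_n\Big(\frac1{E-E_n}+\frac1{E_n}\Big),\qquad
\frac{d^2\ln|D|}{dE^2}=-\sum_n\frac1{(E-E_n)^2},\tag{5.3}
$$

with $c_1$ real. The second formula is for real $E$.

The logarithmic derivative of $D/\mathrm{Ai}(-E)$ is thus a constant plus $\sum[(\alpha_n-E)^{-1}-(E_n-E)^{-1}]$. For $E<0$ the terms are positive, and by (5.2) their sum tends to zero as $E\to-\infty$. The ratio has a finite nonzero limit there by (4.4), so the constant vanishes. Integrating from $-\infty$, we obtain

$$
\boxed{\;D(E)=2\pi v\,\mathrm{Ai}(-E)\prod_{n=0}^\infty\frac{E_n-E}{\alpha_n-E}.\;}\tag{5.4}
$$

The exact amplitude is the golden rule amplitude with each zero moved from $\alpha_n$ to $E_n$. At every coupling we conclude the following.

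(i) Reflection is complete exactly at the eigenvalues of $H$. Transmission is never complete.

(ii) By (5.3), $\ln(T/R)$ is strictly concave between its singularities. Hence $T$ has exactly one maximum below $E_0$ and exactly one in each interval $(E_n,E_{n+1})$.

### B. Resonances

The poles of $\hat S$ are the zeros of $A=1-DD_+$. None is real, because $|A|^2=1+D^2$ on the real axis.

Suppose that $A=0$ at some $\mathrm{Im}\,E>0$. Then $\eta_2=s_1\eta_5$, so $\varphi_0=e^{i\theta/2}a$ and $\varphi_1=e^{-i\theta/2}b$ decay at both ends of the real $k$ axis. This contradicts the identity

$$
(|\varphi_0|^2-|\varphi_1|^2)'=\mathrm{Im}\,E\,(|\varphi_0|^2+|\varphi_1|^2),
$$

which follows from (2.3). By complex conjugation, $1-DD_-$ has no zeros in the lower half-plane.

Equation (4.7) gives $(1-DD_+)(1-DD_-)=1+D^2$. The resonances are therefore the solutions of $D=\pm i$ with $\mathrm{Im}\,E<0$, with the same multiplicities.

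To count them we use the comb representation of entire functions with real zeros [15], and prove directly the part we need. Write $E=x-i\gamma$ with $\gamma>0$. Let $Q=\ln D$ be the branch that is real for real $E<E_0$. Equation (5.3) gives three facts:

- (a) $\mathrm{Im}\,\dot Q=\sum_n\gamma/|E-E_n|^2>0$.
- (b) There is $x_0<0$ such that $\mathrm{Re}\,\dot Q\ge c_1+\sum[E_n^{-1}-(E_n-x)^{-1}]\ge1$ for $x\le x_0$.
- (c) For $x>x_0$ some $E_n$ lies within a fixed distance $L$ of $x$, so $|\dot Q|\ge\gamma/(L^2+\gamma^2)$.

By (a) and the divergence of $\sum E_n^{-1}$, $\mathrm{Im}\,Q$ increases from $-\infty$ to $+\infty$ along each horizontal line. Each level set $\mathrm{Im}\,Q=\phi$ is thus a single curve $x(\gamma)$, $0<\gamma<\infty$. Along it,

$$
\frac{d\ln|D|}{d\gamma}=\frac{|\dot Q|^2}{\mathrm{Im}\,\dot Q}\ge\min\Big\{1,\frac\gamma{L^2+\gamma^2}\Big\},
$$

so $|D|$ increases strictly and without bound.

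As $\gamma\to0$ at fixed $x$, $\mathrm{Im}\,Q$ tends to $\pi$ times the number of eigenvalues below $x$. If $n\pi<\phi<(n+1)\pi$ with $n\ge0$, the curve therefore ends at $E_n$, where $D=0$. If $\phi<0$, then $x(\gamma)\to-\infty$, and $D\to0$ by (b). In both cases $|D|$ takes every positive value exactly once.

We arrive at the exact quantization rule

$$
\boxed{\;\ln D(\mathcal E_n)=i\pi\Big(n+\frac12\Big),\qquad n=0,\pm1,\pm2,\dots\;}\tag{5.5}
$$

It has exactly one solution for each integer $n$. These solutions are all the poles of $\hat S$, and by (a) they are simple. Each pole with $n\ge0$ is attached to the complete reflection energy $E_n$. The poles with $n<0$ form a second infinite series.

The widths $\Gamma_n=-2\,\mathrm{Im}\,\mathcal E_n$, $n\ge0$, can also be bounded. We have shown that $\zeta=(-1)^{n+1}D$ maps the region $n\pi<\mathrm{Im}\,Q<(n+1)\pi$ one-to-one onto the lower half-plane. Let $d$ be the smaller of the two maxima of $|D|$ adjacent to $E_n$. Between these maxima $\zeta$ has a positive derivative on the real axis. Hence the inverse function $E(\zeta)$ is real and analytic on $(-d,d)$.

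A function that preserves the half-plane and is real and analytic on this interval has the Nevanlinna representation [16]

$$
E(\zeta)=E_n+\int_{-1/d}^{1/d}\frac{\zeta\,d\mu(t)}{1-t\zeta},\qquad \mu\ge0,\qquad\int d\mu=\frac1{|\dot D(E_n)|}.
$$

Setting $\zeta=-i$ gives $\mathcal E_n-E_n=-\int(t+i)(1+t^2)^{-1}d\mu$. Let $T_n^*=d^2/(1+d^2)$ be the smaller adjacent maximum of $T$. Then

$$
\frac{2T_n^*}{|\dot D(E_n)|}\le\Gamma_n\le\frac2{|\dot D(E_n)|},\qquad
|\mathrm{Re}\,\mathcal E_n-E_n|\le\frac{\Gamma_n}2\sqrt{\frac{1-T_n^*}{T_n^*}} .\tag{5.6}
$$

These bounds involve only real-axis data, and they become tight as $T_n^*\to1$.

## VI. Accuracy of the instanton formula

### A. Tunneling region

For $E=-\kappa^2<0$ the Massey parameter is $\nu=v^2/2\kappa$. The leading instanton amplitude of [1], also known from comparison equation methods [2, 3], is

$$
D\approx p(\nu)\,e^{-W},\qquad p(\nu)=\frac{\sqrt{2\pi}\,\nu^{\nu-1/2}e^{-\nu}}{\Gamma(\nu)},\tag{6.1}
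$$

where $W$ is the action under the lower adiabatic barrier. We now find its error.

**The action.** For $E<2v$ put $q=r+v^2/r-E$, and define

$$
W(E)=\lim_{L\to\infty}\Big[\frac23(L-E)^{3/2}-\int_0^L\sqrt q\,dr\Big].\tag{6.2}
$$

For $E<-2v$, rotate the path through the upper half-plane onto the negative axis. Only the segment between the two zeros of $q$ contributes to the real part. Computing the resulting area by horizontal slices, we get

$$
W=\int_0^{\sqrt{|E|-2v}}\sqrt{(|E|-P^2)^2-4v^2}\;dP .
$$

The integrand is the distance between the two roots $X$ of $(|E|-P^2+f_0X)(|E|-P^2-f_1X)=u_1^2$. Hence $W$ is the barrier action $\int P\,dX$. Euler's integral and analyticity give, for all $E<2v$,

$$
W=-\frac\pi2\sqrt v\,(E+2v)\;{}_2F_1\Big(-\frac12,\frac32;2;\frac{E+2v}{4v}\Big).\tag{6.3}
$$

**Path integral.** We write $\mathrm{Tr}\,e^{-tH}$ by the Feynman–Kac formula and separate the centroid $r$ of each closed path, as in [17]. The path is $r+\xi(t')$, where $\xi$ has zero time average. The process $\xi$ is Gaussian, is invariant under cyclic time shifts, and has $\langle\xi^2\rangle=t/6$.

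Let $g=\exp[-v^2\int_0^tdt'/(r+\xi)]$, with $g=0$ if the path leaves the positive axis. The linear potential depends only on the centroid, so

$$
\mathrm{Tr}\,e^{-tH}=(4\pi t)^{-1/2}\int_0^\infty e^{-tr}\langle g\rangle\,dr .
$$

Since $1/r$ is convex, Jensen's inequality gives

$$
\rho_t(r)\equiv(4\pi t)^{-1/2}\big[e^{-tv^2/r}-\langle g\rangle\big]>0 .\tag{6.4}
$$

Equation (5.3) says that $\partial_E^2\ln D=-\int_0^\infty te^{tE}\,\mathrm{Tr}\,e^{-tH}dt$. Equation (6.2) gives $\ddot W=\frac14\int q^{-3/2}dr=\iint t(4\pi t)^{-1/2}e^{-tq}\,dr\,dt$. Adding them, we find for $E<2v$

$$
\partial_E^2(\ln D+W)=\int_0^\infty dt\,te^{tE}\int_0^\infty dr\,e^{-tr}\rho_t(r).\tag{6.5}
$$

**Two Coulomb moments.** The density $\rho_t$ refers to the pure Coulomb problem, so its moments can be computed. Put $q_0=\kappa^2+v^2/r$. Let $G(r)$ be the diagonal of the Dirichlet Green function of $-d^2/dr^2+q_0$, and let $G_0=1/(2\sqrt{q_0})$. Define $m_i=\int_0^\infty r^i(G_0-G)\,dr$.

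The decaying Coulomb solution is the Whittaker function $W_{-\nu,1/2}(2\kappa r)$. It equals $1/\Gamma(1+\nu)$ at the origin and behaves as $(2\kappa r)^{-\nu}e^{-\kappa r}$ at infinity. Let $\ell$ be the $E$ derivative of its logarithm. The identity (5.1) for this problem reads $G=(\ell-\ell'G)'$. Up to $o(1)$ as $L\to\infty$, we then have

$$
\int_0^LG\,dr=\frac L{2\kappa}+\frac\nu{2\kappa^2}\big[1-\ln2\kappa L+\psi(1+\nu)\big]-\frac1{4\kappa^2},
$$

$$
\int_0^LG_0\,dr=\frac L{2\kappa}+\frac\nu{2\kappa^2}\Big[1-\ln\frac{2\kappa L}\nu\Big],
$$

where $\psi$ is the digamma function. Subtracting,

$$
m_0=\frac{\nu\,\sigma(\nu)}{2\kappa^2}=\frac{d\ln p}{dE},\qquad \sigma(\nu)=\ln\nu-\psi(\nu)-\frac1{2\nu}.\tag{6.6}
$$

Binet's formulas [13] give $0<\sigma<1/(12\nu^2)$ and $0<-\ln p<1/(12\nu)$.

As a product of two solutions, $G$ obeys $4q_0G'+2q_0'G=G'''$. The function $G_0$ obeys the same equation with zero on the right. In particular $G_0-G=O(r^{-3})$ at infinity. Multiply the difference of the two equations by $r^2$ and integrate by parts. The only boundary term is $2G(\infty)=1/\kappa$, and

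$$
8\kappa^2m_1+6v^2m_0=1/\kappa .\tag{6.7}
$$

It remains to pass from the end point of the path to its centroid. Put $\hat\rho(r)=\int_0^\infty e^{-\kappa^2t}\rho_t\,dt$ and $\xi_0=\xi(0)$. Cyclic invariance gives $\langle\xi_0g\rangle=0$. Hence, for small $s>0$,

$$
\int_0^\infty e^{-sr}(\hat\rho-G_0+G)\,dr=\int_0^\infty\frac{e^{-\kappa^2t}dt}{\sqrt{4\pi t}}\int_0^\infty dr\,e^{-sr}\big\langle(e^{-s\xi_0}-1+s\xi_0)\,g\big\rangle .
$$

We have $0\le g\le1$, and $g\to1$ as $r\to\infty$. The inner integral is therefore $st/12+o(s)$ as $s\to0$, and is bounded by $(e^{s^2t/12}-1)/s$. By dominated convergence the right side is $s/(48\kappa^3)+o(s)$.

Since $\hat\rho>0$, we may compare the orders $s^0$ and $s^1$ by monotone convergence. With (6.6) and (6.7), this yields

$$
\int_0^\infty\hat\rho\,dr=\frac{d\ln p}{dE},\qquad
\int_0^\infty r\hat\rho\,dr=m_1-\frac1{48\kappa^3}=\frac{c(\nu)}{\kappa^3},\tag{6.8}
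$$

$$
c(\nu)=\frac5{48}-\frac34\nu^2\sigma(\nu),\qquad \frac1{24}<c(\nu)<\frac5{48}.
$$

**The error.** Define $\varepsilon$ by $D=p\,e^{-W-\varepsilon}$. For all $E<0$,

$$
\varepsilon(E)=\int_0^\infty\frac{dt}t\,e^{tE}\int_0^\infty(1-e^{-tr})\rho_t(r)\,dr .\tag{6.9}
$$

Indeed, by (6.5) and (6.8) the two sides have the same second derivative. It suffices to check that both vanish as $E\to-\infty$. The right side is less than $c(\nu)/\kappa^3$, because $1-e^{-tr}<tr$. On the left, $W-\frac23\kappa^3\to0$ by dominated convergence in (6.2). Equation (4.4) then gives $De^W\simeq v\sqrt{\pi/\kappa}=\sqrt{2\pi\nu}\simeq p$.

We have proved that for every $v>0$ and $E<0$,

$$
\boxed{\;p(\nu)\,e^{-W}\exp\Big[-\frac{c(\nu)}{|E|^{3/2}}\Big]<\sqrt{\frac TR}<p(\nu)\,e^{-W}.\;}\tag{6.10}
$$

The function $c(\nu)$ cannot be lowered. Rescale $r\to r/\kappa$ and $t\to t/\kappa^2$ in (6.9). Monotone convergence then gives $\kappa^3\varepsilon\to c(\nu)$ as $\kappa\to\infty$ at fixed $\nu$. Since $c(0^+)=5/48$, this is the best constant uniform in the coupling.

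### B. Intermediate energy region

For symmetric slopes, the intermediate region of [1] is $|E|\le\frac32\,2^{1/3}\approx1.89$ in our units. At and below its lower border, (6.10) gives $\varepsilon<0.041$ for every coupling. The whole region lies below $\alpha_0$, so (4.4) applies throughout it. That bound is tight at weak coupling. We now derive one that is tight at strong coupling.

Since $p\to1$ as $E\to0^-$, integration of the first equation in (6.8) gives, for $\mu>0$,

$$
\int_0^\infty\frac{dt}t(1-e^{-\mu t})\int_0^\infty\rho_t\,dr=-\ln p\Big(\frac{v^2}{2\sqrt\mu}\Big)<\frac{\sqrt\mu}{6v^2}.\tag{6.11}
$$

Insert the inequality $1-e^{-tr}\le tre^{-\mu t}+(1-e^{-\mu t})$ into (6.9). This gives $\varepsilon<5/(48\mu^{3/2})+\sqrt\mu/(6v^2)$. The choice $\mu^2=15v^2/8$ yields

$$
0<\varepsilon<0.261\,v^{-3/2},\qquad E\le0 .\tag{6.12}
$$

This range includes the barrier top $E=-2v$, where two transition points merge.

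For $0<E<2v$ we set $p=1$ in the definition of $\varepsilon$. Let $\Delta(t)=\int_0^\infty e^{-tr}\rho_t\,dr$. For $E<0$, Eqs. (6.8) and (6.9) give $\partial_E(\ln D+W)=\int_0^\infty e^{tE}\Delta\,dt$. By (6.5) this remains true up to $E=2v$, so

$$
\varepsilon(0)-\varepsilon(E)=\int_0^\infty\frac{dt}t(e^{tE}-1)\Delta(t)>0 .
$$

By (6.4), $\rho_t=(4\pi t)^{-1/2}e^{-tv^2/r}\langle1-e^{-v^2J}\rangle$, where $J\in[0,\infty]$ does not depend on $v$. Put $\lambda=1-E^2/4v^2$. Concavity of $1-e^{-x}$ gives

$$
\rho_t(r;v^2)\le\lambda^{-1}e^{-(1-\lambda)tv^2/r}\rho_t(r;\lambda v^2).
$$

Also $r+(1-\lambda)v^2/r\ge E$. Therefore $\Delta(t)\le\lambda^{-1}e^{-tE}\int\rho_t(r;\lambda v^2)\,dr$. Applying (6.11) with $\mu=E$ and with $\lambda v^2$ in place of $v^2$, we find

$$
-\frac{\sqrt E}{6v^2(1-E^2/4v^2)^2}<\varepsilon<0.261\,v^{-3/2},\qquad 0<E<2v .\tag{6.13}
$$

At strong coupling, the single formula (6.1) with the action (6.3) thus has relative error $O(v^{-3/2})$. This holds uniformly for $E\le2v(1-\delta)$, for any fixed $\delta>0$.

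## VII. Conclusion

We have reduced the crossing of a linear potential with a sloped band to the scalar equation (2.7), and obtained the complete scattering matrix (3.3). For two states, the exact connection matrix (4.8) replaces the three approximate matrices of [1].

The advance over the earlier exact solution [5] comes from the self-adjoint operator $H$. Its eigenvalues are the complete reflection energies, and they determine the transmission through (5.4). The resonances are enumerated by (5.5), and the widths of those with $n\ge0$ obey (5.6). The heat kernel of $H$ shows that the instanton formula overestimates $T/R$ at every energy below the crossing, with the sharp error bound (6.10).

These statements concern linear potentials with constant couplings. Using them for tunneling splittings and decay rates in curved or multidimensional potentials requires a further matching step, whose error we have not estimated.
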